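\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Regularity for the Monge-Amp\`ere equation\\ by lifting supporting planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that strictly convex viscosity solutions of $\det D^2u=1$ are smooth, without solving a Dirichlet problem and without differentiating the equation. One comparison argument shows that the average of two supporting planes can be lifted by a definite amount and remain below the solution, and this is a $C^{1,1}$ bound.
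\end{abstract}

\section{Introduction}

This note contains a short, direct proof of Pogorelov's regularity theorem for the Monge-Amp\`ere equation
\begin{equation}\label{ma}
\det D^2u=1.
\end{equation}

\begin{thm}\label{thm:MA}
For $n\ge2$, every strictly convex viscosity solution $u$ of \eqref{ma} on a domain $\Omega\subset\re^n$ belongs to $C^\infty(\Omega)$.
\end{thm}

The proofs known to us have three stages. One approximates $u$ by classical solutions, bounds their Hessians, and concludes with the estimates of Calabi or Evans-Krylov. The first stage rests on the classical solvability of the Dirichlet problem \cite{CY77,CNS}, itself a substantial theorem. For the second, Pogorelov \cite{P71,P78} differentiated the equation twice and applied the maximum principle to a weighted second derivative. Yuan \cite{Y} used a Jacobi inequality and a monotonicity formula on the gradient graph. Shankar and Yuan \cite{SY} derived a doubling inequality from that Jacobi inequality, and combined it with Alexandrov's differentiability theorem and Savin's small perturbation theorem.

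\smallskip
Closest to this note is the recent work of Hung, Liu, and Trudinger \cite{HLT}. They bound the Hessian by a three-point maximum principle with a moving middle point, do not differentiate the equation, and allow Dini continuous right-hand sides. Their result is an a priori estimate for $C^2$ solutions, so Theorem \ref{thm:MA} follows from it only after the first stage.

\smallskip
We remove the first stage, and carry out the second on the viscosity solution itself. If affine functions $\ell_1,\ell_2$ lie below $u$, then so does their average. Proposition \ref{prop:lift} improves this to
$$
u\ge\tfrac12(\ell_1+\ell_2)+c\,|\ell_1(z)-\ell_2(z)|^2,
$$
provided both planes pass close to the graph at the point $z$. Moving $z$ and evaluating at the two contact points gives a Lipschitz bound for $Du$. To prove the inequality, we interpolate between two tangent cones of a mollification of $u$. Minkowski's determinant inequality makes the interpolant a strict subsolution at any point where it could touch $u$ from below. Beyond elementary facts, we quote only the Evans-Krylov theorem and Schauder regularity, for the usual third stage.

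\smallskip
Several ideas are borrowed. The comparison is a dual form of the concavity maximum principle of Korevaar \cite{K} and the convex envelope method of Alvarez, Lasry, and Lions \cite{ALL}. Our cones are support functions of level sets, a standard tool in that subject; see \cite{LS}. Second derivative bounds for weak solutions by comparison go back to Bedford and Taylor \cite{BT} and Ishii and Lions \cite{IL}. For smooth solutions, the infinitesimal form of our inequality is a gradient estimate for a height function in the Hessian metric, of the kind used by Cheng and Yau \cite{CY86}. The contribution here is the finite form of that estimate, and its proof without any regularity of $u$.

\section{Conical properties}

We use the notion of viscosity solution only as follows. If $\varphi$ is $C^2$ with $D^2\varphi(x_0)>0$, and $u-\varphi$ has a local maximum (minimum) at $x_0$, then $\det D^2\varphi(x_0)\ge1$ (respectively $\le1$). In this section $B$ is a ball centered at the origin, and $u$ is a convex viscosity solution of \eqref{ma} near $\overline B$ such that
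\begin{equation}\label{strict}
u(y)-2u(y/2)+u(0)>4\qquad\text{for }y\in\pd B.
\end{equation}

\subsection{Tangent cones of a subsolution}

Let $\eta_\ep$ be a standard radial mollifier, and set $v=u*\eta_\ep+\ep|x|^2$. By convexity, $v\ge u$ and $D^2v>0$.

\begin{lemma}\label{lem:moll}
We have $\det D^2v>1$ on $\overline B$.
\end{lemma}

\begin{proof}
A test function touching the convex function $u$ from above has nonnegative Hessian there. Adding a small quadratic, we see that its determinant is at least $1$. By the arithmetic-geometric mean inequality, in the viscosity sense,
\begin{equation}\label{linear}
\tr(AD^2u)\ge n\qquad\text{for every constant matrix $A>0$ with }\det A=1.
\end{equation}
After a linear change of variables, this says that $u-|x|^2/2$ is subharmonic, a property preserved by mollification. Hence $\tr(AD^2v)>n$ for all such $A$. At a given point, take $A=(\det D^2v)^{1/n}(D^2v)^{-1}$.
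\end{proof}

Fix $\ep$ so small that $v$ also satisfies \eqref{strict}, and subtract the same constant from $u$ and $v$ so that $v(0)=0$. The tangent plane of $v$ at $y$ passes below the origin at depth
$$
q(y)=y\cdot Dv(y)-v(y).
$$
Here $q(0)=0$ and $\pd_r[q(rx)]=r\,x\cdot D^2v(rx)x>0$ for $r>0$, $x\ne0$. On $\pd B$, convexity gives $q(y)\ge v(y)-2v(y/2)>4$. So for $x\neq0$ and $0\le t\le2$ there is a unique $r=r(x,t)\ge0$ with $rx\in B$ and $q(rx)=t$. Since $\pd_r[(v(rx)+t)/r]=(q(rx)-t)/r^2$, we have
\begin{equation}\label{cone}
K(x,t):=\inf_{r'>0,\ r'x\in\overline B}\frac{v(r'x)+t}{r'}=x\cdot Dv(rx).
\end{equation}
Put $K(0,t)=0$. Then $K$ is continuous, positively homogeneous of degree one in $x$, and smooth where $x\ne0$ and $t>0$. The graph of $K(\cdot,t)-t$ is the cone with vertex $(0,-t)$ tangent to the graph of $v$. Taking $r'=1$ and $r'=1/2$ in \eqref{cone} gives
\begin{equation}\label{below}
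K(\cdot,t)-t\le v\quad\text{on }\overline B,\qquad K(\cdot,t)<v\quad\text{on }\pd B.
\end{equation}
It also follows from \eqref{cone} that
\begin{equation}\label{above}
\ell\le K(\cdot,t)-t\qquad\text{if $\ell$ is affine, $\ell\le v$ on $\overline B$, and }\ell(0)=-t.
\end{equation}

For $x\neq0$ and $t>0$, the infimum is attained at the critical point $r$, so $K_t=1/r$ and $D_xK=Dv(rx)$. Let $X=D^2v(rx)$. Differentiating $q(rx)=t$ gives $r_t=1/(r\,x\cdot Xx)$ and $D_xr=-rXx/(x\cdot Xx)$, whence
$$
K_{tt}=-\frac1{r^3\,x\cdot Xx},\qquad D_x^2K=r\left(X-\frac{Xx\otimes Xx}{x\cdot Xx}\right).
$$
Choose orthonormal coordinates with $x=|x|e_n$. Then the last row and column of $D_x^2K$ vanish. The remaining $(n-1)\times(n-1)$ block, denoted by $D^2_\perp K$, is $r$ times the Schur complement of $X_{nn}$ in $X$. It is therefore positive definite, and Lemma \ref{lem:moll} yields
\begin{equation}\label{coneq}
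\det D^2_\perp K=\frac{r^{n-1}\det X}{X_{nn}}>|x|^2\,\frac{-K_{tt}}{K_t^{\,n+2}}.
\end{equation}

\subsection{Lifting inequality}

We reparametrize the depth by $t=g(s)$, where
$$
g(s)=\int_0^s\big[2-(1-\sigma)^n\big]^{1/n}d\sigma,\qquad 0\le s\le1.
$$
Thus $1\le g'\le2^{1/n}$ and
\begin{equation}\label{ode}
(g')^{n-1}g''=(1-s)^{n-1}.
\end{equation}
The vanishing of the right side at $s=1$ will take the place of a cut-off function.

\begin{prop}[Lifting inequality]\label{prop:lift}
Let $u$ be a convex viscosity solution of \eqref{ma} near $\overline B$ satisfying \eqref{strict}. If $\ell_1,\ell_2$ are affine, $\ell_i\le u$ on $\overline B$, and $u(0)-\ell_i(0)<1/2$, then
\begin{equation}\label{lift}
u\ge\tfrac12(\ell_1+\ell_2)+2^{-n-5}\,|\ell_1(0)-\ell_2(0)|^2\qquad\text{on }\overline B.
\end{equation}
\end{prop}

\begin{proof}
Take $v$ and $K$ as above, subtracting the normalizing constant from $\ell_1,\ell_2$ as well. For $x\in\overline B$ and $s_1,s_2,\lambda\in[0,1]$, define
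$$
\Phi=\lambda K(x,g(s_1))+(1-\lambda)K(x,g(s_2))-g\big(\lambda s_1+(1-\lambda)s_2\big)-u(x).
$$
We claim that
\begin{equation}\label{claim}
\Phi\le\delta:=\max_{\overline B}(v-u).
\end{equation}
Suppose instead that $\Phi$ has a maximum larger than $\delta$, at $(x_0,s_1,s_2,\lambda)$, and let $s_0=\lambda s_1+(1-\lambda)s_2$. By \eqref{below} and $g\ge0$, we have $\Phi\le v-u$ whenever $x=0$, $x\in\pd B$, $s_1=s_2$, or $\lambda\in\{0,1\}$. So we may assume that $x_0=|x_0|e_n\in B\setminus\{0\}$ and $s_1<s_0<s_2$. Write
$$
K_i(x)=K(x,g(s_i)),\qquad h(s)=K(x_0,g(s)),\qquad m=g'(s_0).
$$

\smallskip
\noindent\emph{The two cones.} Let $L$ be the affine function of $s$ that agrees with $h$ at $s_1$ and $s_2$. Varying $\lambda$ shows that $L$ has slope $m$. Moreover $h\le L$ on $[0,1]$: otherwise we could replace $s_1$ or $s_2$ by a point where $h>L$, keep $s_0$ fixed, and increase $\Phi$. Thus $h-L$ is maximal at both $s_1$ and $s_2$. Since $h'=g'/r\to+\infty$ as $s\to0$, we have $s_1>0$.

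If $s_i<1$, then $h'(s_i)=m$ and $h''(s_i)\le0$, that is,
$$
K_t=m/g',\qquad -K_{tt}\ge K_t\,g''/(g')^2 .
$$
Inserting these into \eqref{coneq} and using \eqref{ode}, we find
$$
\det D^2_\perp K_i(x_0)>\frac{|x_0|^2}{m^{n+1}}\,(1-s_i)^{n-1}.
$$
This also holds if $s_i=1$, because $D^2_\perp K_i>0$. By Minkowski's inequality, $\det^{1/(n-1)}$ is concave on positive matrices of size $n-1$. Hence $N=\lambda D^2_\perp K_1(x_0)+(1-\lambda)D^2_\perp K_2(x_0)$ satisfies
\begin{equation}\label{mink}
\det N>\frac{|x_0|^2}{m^{n+1}}\,(1-s_0)^{n-1}=\frac{|x_0|^2g''(s_0)}{m^2},
\end{equation}
where we used \eqref{ode} again.

\smallskip
\noindent\emph{The test function.} Let $\mu=(K_2-K_1)/(s_2-s_1)$. Then $\mu(x_0)=m$, and $\pd_n\mu(x_0)=m/|x_0|$ by homogeneity. Since $g''(s_0)>0$, the equation $g'(s(x))=\mu(x)$ defines a smooth function $s(x)\in(s_1,s_2)$ near $x_0$, with $s(x_0)=s_0$. Set
$$
w(x)=K_1(x)+(s(x)-s_1)\mu(x)-g(s(x)).
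$$
Then $w(x)-u(x)$ is the value of $\Phi$ at $(x,s_1,s_2,\lambda(x))$, where $\lambda(x)=(s_2-s(x))/(s_2-s_1)$. So $u-w$ has a local minimum at $x_0$. From $Dw=DK_1+(s(x)-s_1)D\mu$ we obtain
$$
D^2w(x_0)=\begin{pmatrix}N&0\\0&0\end{pmatrix}+\frac{D\mu\otimes D\mu}{g''(s_0)}.
$$
This matrix is positive definite, and by \eqref{mink},
$$
\det D^2w(x_0)=\frac{(\pd_n\mu)^2}{g''(s_0)}\det N=\frac{m^2\det N}{|x_0|^2g''(s_0)}>1.
$$
As $u$ is a viscosity supersolution, this is impossible, and \eqref{claim} is proved.

\smallskip
\noindent\emph{The two planes.} For small $\ep$ we have $0\le v(0)-\ell_i(0)<1/2$, so $-\ell_i(0)=g(s_i)$ for some new $s_1,s_2\in[0,1/2]$. By \eqref{above}, and \eqref{claim} with $\lambda=1/2$,
$$
u+\delta\ge\frac{\ell_1+\ell_2}2+\left[\frac{g(s_1)+g(s_2)}2-g\Big(\frac{s_1+s_2}2\Big)\right].
$$
On $[0,1/2]$ we have $g'\le2$ and, by \eqref{ode}, $g''\ge2^{-n}$. So the bracket is at least $2^{-n-3}|s_1-s_2|^2\ge2^{-n-5}|\ell_1(0)-\ell_2(0)|^2$. Letting $\ep\to0$, so that $\delta\to0$, gives \eqref{lift}.
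\end{proof}

\begin{rem}
The function $K(\cdot,t)$ is the support function of $\{v^*\le t\}$, where $v^*$ is the Legendre transform of $v|_{\overline B}$. When $u(0)=0$, the limit of \eqref{claim} says that $g^{-1}\circ u^*$ is convex on $\{u^*<g(1)\}$, although $g^{-1}$ is strictly concave. This is the link with \cite{K,ALL}.
\end{rem}

\section{Proof of Theorem \ref{thm:MA}}

\textit{Step 1: Normalization.}
It suffices to work near one point, which we take to be the origin, with $\overline B_{2R}(0)\subset\Omega$. By strict convexity and compactness, there is $\tau>0$ such that
$$
u(z+y)-2u(z+y/2)+u(z)>4\tau\qquad\text{for }|z|\le R,\ |y|=R.
$$
Replacing $u$ by $u(\sqrt\tau\,x)/\tau$ and $R$ by $R/\sqrt\tau$ preserves \eqref{ma} and makes $\tau=1$. Then Proposition \ref{prop:lift} applies on every ball $B_R(z)$ with $|z|\le R$. Let $\Lambda>0$ be a Lipschitz constant of $u$ on $\overline B_{2R}(0)$, and put $\rho=\min\{R/2,\,1/(8\Lambda)\}$.

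\smallskip
\noindent
\textit{Step 2: Lipschitz gradient.}
Let $\ell_1,\ell_2$ be supporting affine functions of $u$ at $x_1,x_2\in B_\rho(0)$, with slopes $p_1,p_2$. The oscillation of $\ell_1-\ell_2$ on $\overline B_\rho(0)$ is $2\rho|p_1-p_2|$, so there is $z\in\overline B_\rho(0)$ with
$$
|\ell_1(z)-\ell_2(z)|\ge\rho\,|p_1-p_2|.
$$
Also $x_i\in B_R(z)$ and $u(z)-\ell_i(z)\le2\Lambda|z-x_i|<1/2$. We apply \eqref{lift} with center $z$, evaluate it at $x_1$ and at $x_2$, and add. Since $u(x_i)=\ell_i(x_i)$, the result is
$$
(x_1-x_2)\cdot(p_1-p_2)\ge2^{-n-3}\rho^2\,|p_1-p_2|^2.
$$
Thus $|p_1-p_2|\le M|x_1-x_2|$ with $M=\max\{1,2^{n+3}\rho^{-2}\}$. In particular, supporting planes are unique, and $Du$ is $M$-Lipschitz on $B_\rho(0)$.

\smallskip
\noindent
\textit{Step 3: Uniform ellipticity.}
For symmetric matrices $X$, let
$$
F(X)=\min\{\tr(AX):\ A\ge M^{-1}I,\ \det A=1\}-n.
$$
The matrices $A$ here have eigenvalues in $[M^{-1},M^{n-1}]$, so $F$ is concave and uniformly elliptic. By \eqref{linear}, $F(D^2u)\ge0$ in the viscosity sense. For the reverse inequality, let a $C^2$ function touch $u$ from below at a point of $B_\rho(0)$, with Hessian $X$ there. Step 2 gives $X\le MI$. The positive part $X_+$ has $\det X_+\le1$, by the equation if $X>0$ and trivially otherwise. So the segment from $X_+$ to $MI$ contains a matrix $Y>0$ with $\det Y=1$ and $X\le Y\le MI$. Taking $A=Y^{-1}$ gives $F(X)\le0$. Hence $u$ is a viscosity solution of $F(D^2u)=0$ in $B_\rho(0)$.

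\smallskip
\noindent
\textit{Step 4: Smoothness.}
The Evans-Krylov theorem \cite[Theorem 6.6]{CC} states that a viscosity solution of a concave, uniformly elliptic equation $F(D^2u)=0$ is locally $C^{2,\alpha}$ for some $\alpha\in(0,1)$. So $u$ solves \eqref{ma} classically in $B_\rho(0)$, with $D^2u>0$. By Schauder theory \cite[Lemma 17.16]{GT}, a $C^{2,\alpha}$ solution of a smooth equation that is elliptic at that solution is $C^\infty$. Therefore $u$ is smooth near the origin. \qed

\end{document}
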